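\documentclass[a4paper,10pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\crr}{cr}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\title{Optimal Convergence Orders of M\"obius Invariant Curvature Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine how accurately the curvature circle of a curve in $\R^d$
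  can be recovered from $n \ge 4$ of its points by a M\"obius invariant
  construction. For equally spaced parameter values the optimal order is
  $n-1$, and an explicit construction attains it. In particular, four
  points give third order. For unevenly spaced parameter values with
  bounded mesh ratio, invariance costs about half of the order: the
  optimum is $\lfloor n/2 \rfloor$ for $n \le 6$ and
  $\lfloor n/2 \rfloor + 1$ for $n \ge 7$.
\end{abstract}

\maketitle

\section{Introduction}

Estimating the curvature of a curve from finitely many of its points is a
basic step in geometry processing and shape recognition. Such an estimate
should converge quickly as the points get denser, and it should respect the
symmetries of the smooth notion. For the curvature circle these symmetries
are the M\"obius transformations.

Much is known if only Euclidean invariance is required.
Boutin~\cite{boutin} gives invariant formulas that converge on irregular
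partitions. Schaback~\cite{schaback} obtains second derivatives with order
$n-2$ from $n$ points at unknown parameter values, and the conic based
estimator of~\cite{conic} has order three, or four for equal arc lengths.
On the M\"obius side, Marsland and McLachlan~\cite{marsland} approximate
the inversive arc length with second order. The work closest to ours is by
M\"uller and Vaxman~\cite{mv}, who use cross-ratios to attach a M\"obius
invariant circle, and a point on it, to four consecutive vertices of a
polygon. Their main theorem concerns equally spaced parameter values. It
states that the circle converges with order two and the point with order
three. They also obtain the Frenet frame and the torsion with order two. We
are not aware of a better rate for a M\"obius invariant curvature circle.

In this paper we find the best possible rate for every number of points
and in every dimension, both with and without the hypothesis of equal
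spacing. The first values are as follows.
\[
  \begin{array}{l|ccccccccc}
    \text{number of points } n & 4&5&6&7&8&9&10&11&12\\ \hline
    \text{regular sampling}    & 3&4&5&6&7&8&9&10&11\\
    \text{irregular sampling}  & 2&2&3&4&5&5&6&6&7
  \end{array}
\]
For regular sampling the optimal order is $n-1$
(Theorem~\ref{thm:regular}). Thus the four points used in~\cite{mv}
already determine a third order circle, attached to a point off the middle
of the edge. The construction brings the points into a normal position,
interpolates, and transforms back. This principle is the invariantization
of Olver~\cite{olver}, and it is used for M\"obius invariant subdivision
in~\cite{vmw}. We combine it with the classical superconvergence of
numerical differentiation at special points.

One would hope to keep the order $n-1$ for irregular sampling, as is
possible with similarity invariance (Remark~\ref{rem:similarity}). Our main
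result, Theorem~\ref{thm:irregular}, shows that this fails and gives the
exact replacement. The reason for the loss is that an invariant
construction cannot see where the point $\infty$ lies. Regular spacing
reveals its position accurately enough, and irregular spacing does not.
The construction that attains the optimal order is defined by a weighted
Chebyshev approximation and depends on a bound for the mesh ratio. We do
not claim that it is continuous in the data. Neither theorem excludes
inflection points or points of stationary curvature.

Section~\ref{sec:prel} fixes what we mean by a construction and by its
order. We treat regular sampling in Section~\ref{sec:regular} and
irregular sampling in Section~\ref{sec:irregular}. In
Section~\ref{sec:barrier} we prove that the orders obtained for irregular
sampling cannot be exceeded.

\section{Preliminaries}
\label{sec:prel}

Throughout, $d \ge 2$, $n \ge 4$, $M = n-1$ and $N = n-4$. We write points
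of $\R^d$ as $(x,y)$ with $x \in \R$ and $y \in \R^{d-1}$.

\subsection{M\"obius geometry}

The M\"obius group of $\R^d \cup \{\infty\}$ is generated by the
reflections in spheres and hyperplanes. It acts transitively on triples of
distinct points. An element that fixes $\infty$ is a similarity, and one
that fixes three points fixes their circle pointwise. We use the maps
\[
  \iota(z) = \frac{z}{|z|^2}, \qquad
  \iota_P(x,y) = \iota(P-x,y), \qquad
  \Phi_v(z) = \iota(\iota(z)-v)
  = \frac{z-|z|^2v}{1-2\langle v,z\rangle+|v|^2|z|^2},
\]
where $P \in \R$ and $v \in \R^d$. For bounded $v$, all derivatives of
$\Phi_v$ and of $\Phi_v^{-1} = \Phi_{-v}$ are uniformly bounded on a fixed
neighborhood of $0$.

\subsection{Smooth curves}

A family of smooth curves $s:[-1,1] \to \R^d$ is \emph{bounded} if the
derivatives of each order are uniformly bounded and $|s'|$ is uniformly
bounded away from $0$. If $s(0)=0$, then $s(t)/t$ is smooth and nonzero
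near $0$. Hence
\begin{equation}
  \label{eq:U}
  \iota(s(t)) = U(t)/t, \qquad |U(0)| = 1/|s'(0)|,
\end{equation}
where $U$ has uniformly bounded derivatives on a fixed neighborhood of $0$.

A \emph{marked circle} is an oriented circle or line together with a point
$p$ on it. For finite $p$ we encode it as $(p,T,K) \in \R^{3d}$, where $T$
is the unit tangent and $K$ the curvature vector at $p$. We measure
distances of marked circles in $\R^{3d}$. Where $K \neq 0$, this also
controls the radius $1/|K|$ and the center $p+K/|K|^2$. The curvature circle
of $s$, marked at $s(t)$, is denoted by $\osc_t s$. It commutes with
M\"obius transformations.

A \emph{quadratic} is a polynomial of degree at most two, and $J_\xi f$ is
the quadratic Taylor polynomial of $f$ at $\xi$. For an $\R^{d-1}$-valued
quadratic $Q$, let $\cC(\xi,Q)$ be the marked curvature circle of the graph
$y=Q(x)$ at $x=\xi$. The graph of $f$ has the curvature circle
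$\cC(\xi,J_\xi f)$. The data $\xi, Q(\xi), Q'(\xi), Q''$ are smooth
coordinates on the marked circles for which $T$ has positive first
component. Scaling by $h$ multiplies them by $h,h,1,1/h$, respectively.

\begin{lem}
  \label{lem:inversion}
  Let $\xi<P$ range in disjoint compact intervals. For small $Q$,
  \[
    \iota_P\,\cC(\xi,Q) = \cC\Big(\frac{1}{P-\xi}+a,\ \hat Q+b\Big),
    \qquad \hat Q(z) = Q(P)z^2-Q'(P)z+\tfrac12Q''.
  \]
  Here $a=O(|Q|^2)$ and $b=O(|Q|^3)$ are smooth in $(P,\xi,Q)$, and their
  derivatives with respect to $Q$ are $O(|Q|)$ and $O(|Q|^2)$.
\end{lem}
\begin{proof}
  With $z=1/(P-x)$ we have $\iota_P(x,y)=(z,z^2y)/(1+z^2|y|^2)$. To first
  order in $Q$, the graph of $Q$ is therefore mapped to the graph of
  $z^2Q(P-1/z)=\hat Q(z)$. The symmetry $y \mapsto -y$ shows that $a$ is
  even and $b$ is odd in $Q$.
\end{proof}

We also record that, by the binomial series,
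\begin{equation}
  \label{eq:jet}
  J_\xi\Big[\frac{g(x)}{(P-x)^k}\Big](P)
  = \frac{\binom{k+2}{2}g(\xi)+(k+1)g'(\xi)(P-\xi)
    +\frac12g''(\xi)(P-\xi)^2}{(P-\xi)^k}.
\end{equation}
Divided differences are written $g[P_0,\dots,P_q]$. By the
Hermite--Genocchi formula they are averages of $g^{(q)}/q!$, so they remain
smooth when points coincide.

\subsection{Discrete curves}

A \emph{sample} of $s$ is a polygon $\gamma=(\gamma_0,\dots,\gamma_M)$ with
$\gamma_i=s(t_i)$ and $-\frac12 \le t_0<\dots<t_M \le \frac12$. Its
\emph{width} is $h=t_M-t_0$. It is a \emph{$\Lambda$-sample} if the ratio
of any two gaps $t_{i+1}-t_i$ is at most $\Lambda$, and \emph{regular} if
all gaps are equal.

\begin{defn}
  An \emph{$n$-point rule} $\cR$ assigns a marked circle to each polygon
  in some set of polygons with $n$ vertices. It is \emph{M\"obius
  invariant} if its domain is invariant and $\cR$ commutes with all
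  M\"obius transformations. It has \emph{order $r$} on $\Lambda$-samples
  if for every bounded family there are $C,h_0>0$ such that each
  $\Lambda$-sample $\gamma$ of width $h \le h_0$ of a curve $s$ in the
  family lies in the domain and
  \[
    |\cR(\gamma)-\osc_{t^*}s| \le Ch^r
    \quad\text{for some } t^* \in [t_0,t_M].
  \]
\end{defn}

A rule sees only the points $\gamma_i$, and no continuity is assumed. The
construction of~\cite{mv}, marked at its inserted point, is a four-point
rule in this sense. Implied constants may depend on $n$, $d$, $\Lambda$ and
the bounded family. Our optimality statements refer to this uniform notion
of order.

\section{Curvature of Regularly Sampled Curves}
\label{sec:regular}

\subsection{An invariant interpolating curve}

Put $\theta_i=2i-M$ and $\omega(\theta)=\prod_{i=0}^M(\theta-\theta_i)$. By
Rolle's theorem all zeros of $\omega'$ and of $\omega''$ are simple and lie
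in $(-M,M)$.

\begin{defn}
  Let $\Psi$ be a M\"obius transformation with $\Psi(\gamma_1)=0$ and
  $\Psi(\gamma_2)=-\Psi(\gamma_0) \notin \{0,\infty\}$. If all
  $\Psi(\gamma_i)$ are finite, let $X$ be the polynomial curve of degree at
  most $M$ with $X(\theta_i)=\Psi(\gamma_i)$. We call
  $\Gamma=\Psi^{-1}\circ X$ the \emph{interpolant} of $\gamma$.
\end{defn}

Up to a similarity, two choices of $\Psi$ differ by a map that fixes three
points of a line, and hence $\infty$. So they differ by a similarity.
Polynomial interpolation commutes with similarities. Therefore $\Gamma$ is
well defined and M\"obius invariant.

In $\C$ we may take $\Psi(z)=(1-c)/(1+c)$, where
$c=\crr(\gamma_0,\gamma_1,\gamma_2,z)
=\frac{(\gamma_0-\gamma_1)(\gamma_2-z)}{(\gamma_1-\gamma_2)(z-\gamma_0)}$.
For $n=4$ this gives
\[
  X(\theta)=\frac{\theta+1}{2}
  +\frac{\Psi(\gamma_3)-2}{48}\,(\theta+3)(\theta^2-1),
\]
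and the zeros of $\omega''$ are $\pm\sqrt{5/3}$.

\subsection{Curvature and torsion}

\begin{thm}
  \label{thm:regular}
  Let $s$ belong to a bounded family and let $\gamma_i=s(u+\theta_i\eps)$.
  \begin{enumerate}
    \item If $\omega''(\theta)=0$, then
      $\osc_\theta\Gamma=\osc_{u+\theta\eps}s+O(\eps^{n-1})$. Thus
      $\gamma \mapsto \osc_\theta\Gamma$ is a M\"obius invariant rule of
      order $n-1$ on regular samples.
    \item Let $n$ be even. The point and unit tangent of $\Gamma$ at $0$
      approximate those of $s$ at $u$ with order $n$, and the curvature
      vector does so with order $n-2$. For $d=3$ and curvature bounded away
      from $0$, the Frenet frame and torsion have order $n-2$.
    \item No $n$-point rule, invariant or not, has order greater than $n-1$
      on regular samples. If $n$ is even and $t^*=u$ is prescribed, none
      has order greater than $n-2$.
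  \end{enumerate}
\end{thm}

Parts (i) and (ii) come from a single estimate.

\begin{lem}
  \label{lem:interpolation}
  For small $\eps$, $|\theta| \le M$ and $0 \le k \le 3$,
  \[
    \big|\eps^{-k}\Gamma^{(k)}(\theta)-s^{(k)}(u+\theta\eps)\big|
    \le C\eps^{n-k}\big(|\omega^{(k)}(\theta)|+\eps\big).
  \]
\end{lem}
\begin{proof}
  Shift the parameter and translate so that $\gamma_1=s(0)=0$.
  By~\eqref{eq:U} the vector
  \[
    v=\frac{\iota(\gamma_0)+\iota(\gamma_2)}{2}
    =\frac{U(2\eps)-U(-2\eps)}{4\eps}
  \]
  is bounded. Since $\Phi_v(\gamma_2)=-\Phi_v(\gamma_0)$, we may take
  $\Psi=\Phi_v$. Then $\tilde s=\Phi_v\circ s$ has uniformly bounded
  derivatives near $0$, and
  \[
    \tilde s(u+\theta\eps)-X(\theta)
    =\eps^n\omega(\theta)\,\tilde s[t_0,\dots,t_M,u+\theta\eps].
  \]
  The last factor is bounded and its $\theta$-derivatives are $O(\eps)$.
  This proves the estimate for $X$ and $\tilde s$. Now apply $\Phi_{-v}$.
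  By the chain rule, the error of the $k$-th derivative is bounded by a
  constant times the sum of the previous errors of the derivatives
  $0,\dots,k$. Those below $k$ are $O(\eps^{n-k+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
  The curvature circle is a smooth function of the derivatives of order at
  most two, so (i) follows from Lemma~\ref{lem:interpolation}. For even
  $n$ we have $\omega'(0)=\omega'''(0)=0$. The errors of the derivatives
  $0,1,2,3$ at $\theta=0$ are then of orders $n,n,n-2,n-2$, which gives
  (ii).

  For (iii), consider the plane curves
  $s_\pm(t)=(t,\pm\eps^n\omega(t/\eps))$. They form a bounded family and
  have the same sample at the parameters $\theta_i\eps$. A rule of order
  $r>n-1$ gives $\theta_\pm \in [-M,M]$ such that the curvature circles of
  $s_\pm$ at $\theta_\pm\eps$ are $O(\eps^r)$ apart. Hence
  \[
    \eps(\theta_+-\theta_-),\quad
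    \eps^{n-1}\big(\omega'(\theta_+)+\omega'(\theta_-)\big),\quad
    \eps^{n-2}\big(\omega''(\theta_+)+\omega''(\theta_-)\big)
  \]
  are all $O(\eps^r)$. A limit point of $\theta_+$ would be a multiple
  zero of $\omega'$, which is impossible. If $n$ is even and
  $\theta_\pm=0$, the third quantity forces $r \le n-2$, because
  $\omega''(0) \ne 0$.
\end{proof}

\begin{rem}
  \label{rem:similarity}
  With similarity invariance alone, order $n-1$ is attainable on all
  $\Lambda$-samples. Take the line $\gamma_0\gamma_M$ as $x$-axis,
  interpolate the points by the graph of a polynomial, and use its
  curvature circle at the first zero of the second derivative of the node
  polynomial. The error formula in Lemma~\ref{lem:interpolation} applies
  in the same way.
\end{rem}

\section{Curvature of Irregularly Sampled Curves}
\label{sec:irregular}

\begin{thm}
  \label{thm:irregular}
  Let $\Lambda>1$, $d \ge 2$ and $n \ge 4$. The largest order that a
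  M\"obius invariant $n$-point rule can have on $\Lambda$-samples is
  \[
    \rho(n)=
    \begin{cases}
      \lfloor n/2\rfloor & \text{for } n=4,5,6,\\
      \lfloor n/2\rfloor+1 & \text{for } n \ge 7.
    \end{cases}
  \]
\end{thm}

In this section we construct a rule of order $r=\rho(n)$. We put
$j=n-2-r$. Then $j=0$ for $n=4$, and
\begin{equation}
  \label{eq:j}
  j \ge 1, \qquad N \le 2j+2 \qquad\text{for } n \ge 5.
\end{equation}

\subsection{The curvature circle}

Let $\Psi$ now be a M\"obius transformation with $\Psi(\gamma_0)=\infty$,
$\Psi(\gamma_1)=(0,0)$ and $\Psi(\gamma_M)=(1,0)$. It is unique up to an
orthogonal map of the $y$-coordinates. Fix a small $\eta>0$, to be
specified in Lemma~\ref{lem:normalform}. We call $\gamma$
\emph{admissible} if $\Psi(\gamma_i)=(x_i,y_i)$ is finite for
$1 \le i \le M$ and $x_{i+1}-x_i \ge \eta$. Put
\[
  W(x)=\prod_{i=1}^M(x-x_i), \qquad \cP=[1+\eta,1/\eta].
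\]
We think of $P \in \cP$ as a candidate for the unknown position of
$\Psi(\infty)$. Each candidate has its own interpolant, namely the unique
linear combination of $(P-x)^{1-l}$, $0 \le l \le M-1$, with the values
$y_i$ at $x_i$:
\[
  f_P(x)=\sum_{i=1}^M y_i\,\frac{W(x)}{(x-x_i)W'(x_i)}
  \Big(\frac{P-x_i}{P-x}\Big)^{M-2}.
\]
Differentiation gives
\begin{equation}
  \label{eq:dP}
  \partial_Pf_P(x)=\frac{W(x)\,Y(P)}{(P-x)^{n-2}}, \qquad
  Y(P)=-(M-2)\sum_{i=1}^M\frac{y_i\,(P-x_i)^N}{W'(x_i)}.
\end{equation}
So one vector valued polynomial $Y$ of degree at most $N$ governs the
disagreement between the candidates. For $\xi \in [0,1]$ we define
\[
  G_\xi(P)=(J_\xi f_P)(P), \qquad
  H(P)=\sum_{0 \le k<j}|Y^{(k)}(P)|.
\]
By Lemma~\ref{lem:inversion}, $2G_\xi(P)$ is to first order the curvature
that the candidate $P$ predicts after the inversion $\iota_P$. The function
$H$ will serve as its tolerance. The key fact is that a single circle
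satisfies all candidates at once.

\begin{prop}
  \label{prop:key}
  There is $C_0=C_0(n,d,\eta)$ such that for every admissible polygon there
  are $\xi \in [0,1]$, a quadratic $Q$, and $0 \le C \le C_0$ with
  \begin{equation}
    \label{eq:key}
    |G_\xi(P)-Q(P)| \le C\,H(P) \qquad\text{for all } P \in \cP.
  \end{equation}
\end{prop}

\begin{defn}
  \label{def:rule}
  Among all solutions $(C,\xi,Q)$ of~\eqref{eq:key} take the least $C$,
  then the least $\xi$, then the $Q$ of least $L^2(\cP)$-norm. The
  \emph{discrete curvature circle} of $\gamma$ is
  $\cR(\gamma)=\Psi^{-1}\cC(\xi,Q)$.
\end{defn}

The minima exist by compactness, and the last one is unique by convexity.
Every step commutes with orthogonal maps of the $y$-coordinates. Hence $\cR$
does not depend on the choice of $\Psi$ and is M\"obius invariant. We first
derive its order and then prove Proposition~\ref{prop:key}.

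\subsection{Asymptotic analysis}

\begin{lem}
  \label{lem:normalform}
  There is $\eta=\eta(n,\Lambda)>0$ with the following property. Let
  $\gamma$ be a $\Lambda$-sample of small width $h$ of a curve $s$ in a
  bounded family, with $\gamma_0=0$. Then $\gamma$ is admissible. After
  applying to $s$ a map $\Phi_v$ with bounded $v$ and an orthogonal map,
  there are $\eps$ comparable to $h$ and $P$ with
  $[P-\eps,P+\eps] \subset \cP$ such that we may take
  $\Psi^{-1}=\eps\,\iota_P$. Moreover, $\Psi(s([t_1,t_M]))$ is the graph of a
  function $f$ on $[0,1]$ with
  \[
    \|f\|_{C^2}=O(\eps^2), \qquad
    \|f-f_P\|_{C^2}=O(\eps^{n-1}), \qquad
    Y^{(k)}(P)=O(\eps^{N+2-k}) \quad (0 \le k \le N).
  \]
\end{lem}
\begin{proof}
  Let $t_0=0$. By~\eqref{eq:U},
  $\iota(\gamma_1)-\iota(\gamma_M)=U(0)(1/t_1-1/t_M)+O(h)$. Write this
  vector as $e/\eps$ with $|e|=1$. Then $\eps$ is comparable to $h$ and
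  $e=U(0)/|U(0)|+O(h^2)$. Consequently, the component $v$ of
  $\iota(\gamma_M)$ orthogonal to $e$ is bounded. Applying $\Phi_v$
  replaces $U(t)$ by $U(t)-tv$ and moves $\iota(\gamma_1)$ and
  $\iota(\gamma_M)$ onto $\R e$. We turn $e$ into the first basis vector
  and write $U=(U_1,U_\perp)$.

  On a fixed neighborhood of $0$, $\zeta=t/U_1(t)$ is a regular parameter,
  and $V=U_\perp/U_1$ has bounded derivatives with respect to it. We have
  $\iota(s)=(1/\zeta,V(\zeta)/\zeta)$. Put $P=\eps/\zeta(t_1)$. Then
  $\Psi=(\eps\iota_P)^{-1}$ maps $\gamma_0,\gamma_1,\gamma_M$ as required,
  and it maps $s$ to the curve
  \[
    x=P-\frac{\eps}{\zeta}, \qquad
    y=f(x)=(P-x)\,V\Big(\frac{\eps}{P-x}\Big).
  \]
  In particular
  \[
    x_i=\frac{1/t_1-1/t_i}{1/t_1-1/t_M}+O(h), \qquad
    P=\frac{t_M}{t_M-t_1}+O(h).
  \]
  The main terms range over a compact set of configurations
  $0=x_1<\dots<x_M=1<P$ that depends only on $n$ and $\Lambda$. This
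  determines a suitable $\eta$.

  Taylor's formula for $V$ yields, in $C^2[0,1]$,
  \[
    f(x)=\sum_{l=0}^{M-1}c_l(P-x)^{1-l}+O(\eps^M),
    \qquad c_l=O(\eps^l).
  \]
  The terms $l=0,1$ are affine and $f(0)=f(1)=0$, so $f=O(\eps^2)$. The
  interpolation operator is uniformly bounded and reproduces the sum, so
  $f-f_P=O(\eps^M)$. Finally, $Y^{(k)}(P)$ is a constant multiple of the
  divided difference of $f(x)(P-x)^{N-k}$ at $x_1,\dots,x_M$. This
  difference has order $N+2$ and annihilates the terms with
  $l \le N+1-k$.
\end{proof}

\begin{prop}
  \label{prop:order}
  The rule of Definition~\ref{def:rule} has order $r=\rho(n)$ on
  $\Lambda$-samples.
\end{prop}
\begin{proof}
  The rule is invariant, and $\Phi_{\pm v}$ changes distances of marked
  circles of bounded curvature near $0$ only by bounded factors. So we may
  assume the situation of Lemma~\ref{lem:normalform}. Put
  $\Delta=Q-J_\xi f$ and let $|P'-P| \le \eps$. Taylor's formula gives
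  $Y^{(k)}(P')=O(\eps^{N+2-k})$, and therefore
  $H(P')=O(\eps^{N+3-j})=O(\eps^{r+1})$. In
  \[
    \Delta(P')=(Q-G_\xi)(P')+J_\xi(f_{P'}-f_P)(P')+J_\xi(f_P-f)(P')
  \]
  the first term is $O(\eps^{r+1})$ by~\eqref{eq:key}. The other two are
  $O(\eps^{n-1})$ by~\eqref{eq:dP} and Lemma~\ref{lem:normalform}, and
  $n-1 \ge r+1$. Since $\Delta$ is a quadratic, we obtain
  \[
    \Delta(P)=O(\eps^{r+1}), \qquad \Delta'(P)=O(\eps^r), \qquad
    \Delta''=O(\eps^{r-1}).
  \]
  As $r \ge 2$, both $Q$ and $J_\xi f$ are $O(\eps)$.

  Now apply Lemma~\ref{lem:inversion} to $\cC(\xi,Q)$ and
  $\cC(\xi,J_\xi f)$. The abscissas of the images differ by $O(\eps^r)$,
  and their quadratics by $\hat\Delta+O(\eps^{r+1})$. So their values,
  slopes and second derivatives differ by $O(\eps^{r-1})$, $O(\eps^r)$ and
  $O(\eps^{r+1})$. After scaling by $\eps$ all four differences are
  $O(\eps^r)$. The two circles have then become $\cR(\gamma)$ and
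  $\osc_{t^*}s$ for some $t^* \in [t_1,t_M]$.
\end{proof}

\subsection{Two lemmas on sign changes}

The point $\xi$ in Proposition~\ref{prop:key} will be found as a zero of a
second order differential expression in $W$. The first lemma is a case of
P\'olya's generalization of Rolle's theorem~\cite{polya}.

\begin{lem}
  \label{lem:rolle}
  Let $a,b>1$, and let $g:[0,1] \to \R$ be smooth with finitely many, but at
  least three, zeros. Then
  \[
    D_{a,b}\,g(\xi)=g(\xi)+\tfrac12(a+b-2\xi)g'(\xi)
    +\tfrac12(a-\xi)(b-\xi)g''(\xi),
  \]
  the polar form of $J_\xi g$ at $(a,b)$, takes both signs on $[0,1]$.
\end{lem}
\begin{proof}
  The kernel of $D_{a,b}$ is spanned by $g_1=(a-x)^2$ and $g_2$, where
  $g_2=(b-x)^2$ if $a \ne b$ and $g_2=a-x$ otherwise. The function
  $z=g_2/g_1$ is a regular parameter on $[0,1]$. Second order operators
  with the same kernel are proportional, so $D_{a,b}\,g$ is a nonvanishing
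  multiple of $d^2(g/g_1)/dz^2$. A convex or concave function with three
  zeros vanishes between them, which $g/g_1$ does not.
\end{proof}

The second lemma is needed only for $n=8$. We use the notation
\[
  L_\xi(w,z)=J_\xi\big[W(x)(w-x)^{2-n}\big](z).
\]

\begin{lem}
  \label{lem:eight}
  Let $n=8$, let $P_0,\dots,P_3>1$ take at least three different values, and
  put $\Pi(w)=\prod_i(w-P_i)$. Then the divided difference $F(\xi)$ of
  $z \mapsto \int_{P_0}^z\Pi(w)L_\xi(w,z)\,dw$ at $P_0,\dots,P_3$ takes
  both signs for $\xi \in [0,1]$.
\end{lem}
\begin{proof}
  We first compute $F$. By continuity we may do so for distinct $P_i$. Put
  $v_i=1/(P_i-\xi)$ and $S(v)=\prod_i(v-v_i)$. The substitution
  $w=\xi+1/v$ gives
  \[
    F=\sum_i\frac{1}{S'(v_i)}\int^{v_i}S(v)
    \Big(\tfrac12W''+(v_i+6v)W'+(v_i^2+6v_iv+21v^2)W\Big)dv,
  \]
  with $W$ and its derivatives taken at $\xi$, and with any common lower
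  limit. Let $\mu$ be the mean of the $v_i$, and put $u_i=v_i-\mu$ and
  $m_k=\sum_iu_i^k$. Then
  \[
    S(\mu+u)=u^4+e_2u^2-e_3u+e_4, \qquad
    e_2=-\tfrac12m_2,\quad e_3=\tfrac13m_3,\quad
    e_4=\tfrac18m_2^2-\tfrac14m_4.
  \]
  At $v=\mu+u$ the bracket equals
  $\Omega_2+(u_i+6u)\Omega_1+(u_i^2+6u_iu+21u^2)W$, where
  $\Omega_1=W'+8\mu W$ and $\Omega_2=\frac12W''+7\mu W'+28\mu^2W$. For
  $l=0,\dots,7$ the sums $\sum_iu_i^l/S'(v_i)$ are
  $0,0,0,1,0,-e_2,e_3,e_2^2-e_4$. Integrating from $u=0$ we find
  \begin{equation}
    \label{eq:F}
    F=\tfrac{2}{15}e_2\,\Omega_2-\tfrac{13}{10}e_3\,\Omega_1
    +\big(\tfrac{34}{5}e_4-\tfrac{11}{6}e_2^2\big)W.
  \end{equation}

  Next we bring this expression into normal form. Introduce a parameter
  $\vartheta$ with $d\vartheta/d\xi=\sqrt{m_2}$, denote its derivatives by
  dots, and put
  \[
    \alpha=\frac{m_3}{m_2^{3/2}}, \qquad
    \beta=\frac74-\frac{3m_4}{m_2^2}, \qquad
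    \lambda=1-\beta-3\alpha^2.
  \]
  From $v_i'=v_i^2$ we get $\mu'=\mu^2+m_2/4$ and
  $u_i'=2\mu u_i+u_i^2-m_2/4$. Together with Newton's identity
  $m_5=\frac56m_2m_3$ this yields
  \[
    \dot\alpha=\lambda, \qquad \dot\beta=-4\alpha\beta, \qquad
    \dot\lambda=4\alpha\beta-6\alpha\lambda.
  \]
  We have $\beta<1$ by the Cauchy--Schwarz inequality, since the $|u_i|$
  are not all equal. We have $\beta>0$, since $2m_2^2\beta$ is the sum of
  $(u_a-u_b)^2(u_c-u_e)^2$ over the three pairings $\{a,b\},\{c,e\}$ of
  the indices. The discriminant of $S$ equals
  $m_2^6\big(4\beta^3-(1-3\beta-3\alpha^2)^2\big)/27$ and is nonnegative.
  Hence $\lambda \ge 2\beta(1-\sqrt\beta)$ and
  $3\alpha^2 \le (1-\sqrt\beta)^2(1+2\sqrt\beta) \le 3(1-\sqrt\beta)^2$.
  Thus
  \begin{equation}
    \label{eq:lambda}
    \lambda>0, \qquad \lambda \ge 2\beta|\alpha|.
  \end{equation}
  For $\varphi=W/\Pi^2$ we have $\Omega_1=\Pi^2\varphi'$ and
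  $2\Omega_2=\Pi^2(\varphi''-2\mu\varphi'-2m_2\varphi)$, because
  $\Pi'/\Pi=-4\mu$. With $\psi=\beta^{-7/4}\varphi$,
  equation~\eqref{eq:F} becomes
  \[
    -\frac{30F}{\Pi^2m_2^2}
    =\ddot\varphi+14\alpha\dot\varphi+(16-17\beta)\varphi
    =\beta^{7/4}\cL\psi, \qquad
    \cL\psi=\ddot\psi+(10\lambda-1+2\alpha^2)\psi.
  \]

  We conclude by Sturm comparison with
  $\psi_\pm=\beta^{1/4}(\pm\alpha-\frac14)$ and
  $\psi_0=\frac1{16}-\alpha^2$. Where $\pm\alpha \ge \frac14$,
  \eqref{eq:lambda} gives
  \[
    \cL\psi_\pm=\beta^{1/4}\big((\pm3\alpha+\tfrac14)\beta-2\lambda\big)
    \le 0.
  \]
  Where $z=\alpha^2 \le \frac1{16}$, we have
  \begin{align*}
    \cL\psi_0
    &=-2\lambda^2+10\lambda(\tfrac1{16}+z)-8z(1-3z)-(1-2z)(\tfrac1{16}-z)\\
    &\le\tfrac{25}2(\tfrac1{16}+z)^2-8z(1-3z)-(1-2z)(\tfrac1{16}-z)<0,
  \end{align*}
  since the last bound is convex in $z$ and negative at $z=0$ and
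  $z=\frac1{16}$.

  Suppose that $F$ does not take both signs. The sign of $\psi$ alternates
  on the six gaps between the seven simple zeros of $W$. So on three of
  these gaps $\chi=|\psi|$ satisfies $\cL\chi \ge 0$. Let $(a,b)$ be such a
  gap in the parameter $\vartheta$, and assume that $|\alpha| \ne \frac14$
  on it. Then one of the three comparison functions, say $\psi_*$, has
  $\psi_* \ge 0$ and $\cL\psi_* \le 0$ on $[a,b]$. Therefore
  \[
    0 \le \int_a^b(\psi_*\cL\chi-\chi\cL\psi_*)\,d\vartheta
    =\psi_*(b)\dot\chi(b)-\psi_*(a)\dot\chi(a) \le 0.
  \]
  For $\psi_0$ the first inequality is strict. For $\psi_\pm$ the second
  is, as $\psi_\pm$ has at most one zero. This contradiction shows that
  $|\alpha|=\frac14$ somewhere in each of the three gaps. That is
  impossible, because $\alpha$ is strictly increasing.
\end{proof}

\subsection{Compatibility of the candidates}

We now prove Proposition~\ref{prop:key} for four and five candidates, in
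the form of an estimate for divided differences.

\begin{lem}
  \label{lem:differences}
  Let $n \ge 5$ and $q \in \{3,4\}$. There is $C=C(n,d,\eta)$ such that for
  every admissible polygon and all distinct $P_0,\dots,P_q \in \cP$,
  \[
    \big|G_\xi[P_0,\dots,P_q]\big|
    \le C\sum_{i=0}^q\frac{H(P_i)}{\prod_{l \ne i}|P_i-P_l|}
  \]
  holds for every $\xi \in [0,1]$ if $q=4$, and for some $\xi \in [0,1]$
  if $q=3$.
\end{lem}
\begin{proof}
  Order the points increasingly and write $P_i=P_0+\delta\sigma_i$ with
  $\sigma_0=0$ and $\sigma_q=1$. For a polynomial $Z$ of degree at most $N$
  put
  \[
    \cG(\sigma)=\int_0^\sigma Z(w)\,
    L_\xi(P_0+\delta w,P_0+\delta\sigma)\,dw, \qquad
    F(\xi,Z)=\cG[\sigma_0,\dots,\sigma_q].
  \]
  Then $F$ is linear in $Z$ and continuous in $\xi,x_i,P_0,\delta,\sigma_i$,
  also where $\delta=0$ or some $\sigma_i$ coincide. In particular
  $F=O(\|Z\|)$.

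  Take $Z(\sigma)=Y(P_0+\delta\sigma)$. By~\eqref{eq:dP},
  $G_\xi(P_0+\delta\sigma)$ and $\delta\,\cG(\sigma)$ differ by a quadratic,
  so $G_\xi[P_0,\dots,P_q]=\delta^{1-q}F(\xi,Z)$. As $\delta$ is bounded, it
  suffices to prove
  \[
    F(\xi,Z)=O(\Sigma), \qquad
    \Sigma=\sum_i\frac{H(P_i)}{\prod_{l \ne i}|\sigma_i-\sigma_l|}.
  \]

  Suppose that no constant works, and take a sequence of counterexamples
  with constants tending to infinity. We may assume that $x_i$, $P_0$,
  $\delta$ and $\sigma_i$ converge. Let
  $0=\bar\sigma_1<\dots<\bar\sigma_\nu=1$ be the different limits of the
  $\sigma_i$, with multiplicities $a_1,\dots,a_\nu$. For each $l$ consider
  the cluster of those $\sigma_i$ that tend to $\bar\sigma_l$, and the
  following linear functionals:
  \begin{itemize}
    \item the derivatives $Z^{(k)}$, $0 \le k \le j-2$, at the first point
      of the cluster;
    \item the divided differences of $Z^{(j-1)}$ at the first
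      $1,2,\dots,a_l$ points of the cluster.
  \end{itemize}
  All their values are $O(\Sigma)$, because $Z^{(k)}(\sigma_i)=O(H(P_i))$
  for $k<j$ and $|\sigma_i-\sigma_{i'}| \le 1$. The functionals converge to
  nonzero multiples of the Hermite data $Z^{(k)}(\bar\sigma_l)$,
  $0 \le k \le j-2+a_l$. Their total number is $\nu(j-1)+q+1$.

  If this number is at least $N+1$, uniqueness of Hermite interpolation
  gives $\|Z\|=O(\Sigma)$ along the sequence, a contradiction.
  By~\eqref{eq:j}, the only other possibility is that $q=3$, that there are
  exactly $N=2j+2$ functionals, and that $\nu=2$ or $j=1$. For late terms
  of the sequence we can then write $Z=E+c\,\Pi$. Here $c \in \R^{d-1}$,
  $\Pi$ is the real monic polynomial of degree $N$ annihilated by the
  functionals, and $E$ has degree less than $N$ and norm $O(\Sigma)$.
  Moreover,
  \[
    \Pi \longrightarrow
    \bar\Pi=\prod_l(\sigma-\bar\sigma_l)^{j-1+a_l}.
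  \]
  We claim that the limit $\bar F(\xi)$ of $F(\xi,\Pi)$ takes both signs.
  Then $F(\cdot,\Pi)$ eventually has a zero $\xi$, at which
  $F(\xi,Z)=F(\xi,E)=O(\Sigma)$. This is the desired contradiction. To prove
  the claim, we let all symbols denote their limits and form $\cG$ with
  $\bar\Pi$.

  \emph{Case $\nu=2$.} Put
  \[
    g(x)=W(x)\int_0^1\frac{\bar\Pi(w)\,dw}{(P_0+\delta w-x)^{n-2}},
    \qquad B(\sigma)=(J_\xi g)(P_0+\delta\sigma).
  \]
  The integrand has constant sign, so $g$ has the same zeros on $[0,1]$ as
  $W$. The function $\cG$ vanishes to order at least $a_1$ at $0$, and
  $\cG-B$ vanishes to order at least $a_2$ at $1$. Hence $\bar F(\xi)$ is
  the residue of $B(\sigma)\sigma^{-a_1}(\sigma-1)^{-a_2}$ at $1$. For
  $(a_1,a_2)=(3,1),(2,2),(1,3)$ this residue is $B(1)$, $B'(1)-2B(1)$,
  $B(0)$. With $a=P_0$ and $b=P_0+\delta$ these values equal
  $D_{b,b}\,g(\xi)$, $-2D_{a,b}\,g(\xi)$ and $D_{a,a}\,g(\xi)$. So
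  Lemma~\ref{lem:rolle} proves the claim.

  \emph{Case $\nu \ge 3$.} Here $j=1$ and $n=8$. If $\delta>0$, then
  $\bar F$ is a positive multiple of the function in
  Lemma~\ref{lem:eight}. If $\delta=0$, then $\bar F(\xi)$ is
  $L_\xi(P_0,P_0)$ times the divided difference of $\int\bar\Pi$ at the
  zeros of $\bar\Pi$. As for the coefficient of $\Omega_2$
  in~\eqref{eq:F}, this factor is $-\frac1{15}$ times the sum of the
  squared deviations of the zeros from their mean, so it is nonzero. Since
  $L_\xi(P_0,P_0)=D_{P_0,P_0}[W(x)(P_0-x)^{-6}](\xi)$,
  Lemma~\ref{lem:rolle} applies again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
  For $n=4$ we have $f_P=Q_0+c\,W(x)/(P-x)$, where $Q_0$ is the quadratic
  that interpolates the three values $y_i$ and $c$ is its coefficient of
  $x^2$. Take $\xi=x_2$. Then $W(\xi)=0$, and \eqref{eq:jet} with $k=1$
  shows that $G_\xi$ is itself a quadratic.

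  For $n \ge 5$ we use weighted Fekete points. Let $\mu>0$ and
  $H_\mu=H+\mu$. Choose $P_0,\dots,P_3 \in \cP$ to maximize
  $\prod_{i<l}|P_i-P_l|/\prod_iH_\mu(P_i)$. By maximality, the cubic
  Lagrange polynomials $\ell_i$ of these points satisfy
  \begin{equation}
    \label{eq:fekete}
    H_\mu(P_i)\,|\ell_i(P)| \le H_\mu(P) \qquad (P \in \cP).
  \end{equation}
  Take $\xi$ from Lemma~\ref{lem:differences} with $q=3$, and let $Q_3$ be
  the cubic that interpolates $G_\xi$ at the $P_i$. The same lemma with
  $q=4$ gives
  \[
    |G_\xi(P)-Q_3(P)|
    =\big|G_\xi[P_0,\dots,P_3,P]\big|\prod_i|P-P_i|
    \le C\Big(H(P)+\sum_iH(P_i)|\ell_i(P)|\Big) \le 5C\,H_\mu(P).
  \]
  Let $i$ maximize $H_\mu(P_i)/\prod_{l \ne i}|P_i-P_l|$, and put
  \[
    Q(P)=Q_3(P)-G_\xi[P_0,\dots,P_3]\prod_{l \ne i}(P-P_l).
  \]
  This is a quadratic. By the choice of $\xi$ and~\eqref{eq:fekete},
  $|Q-Q_3| \le 4C\,H_\mu(P_i)|\ell_i| \le 4C\,H_\mu$. Hence
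  $|G_\xi-Q| \le 9C\,H_\mu$ on $\cP$. The pairs $(\xi,Q)$ stay bounded as
  $\mu \to 0$, and any limit point satisfies~\eqref{eq:key} with the
  constant $9C$.
\end{proof}

\section{Order Barriers}
\label{sec:barrier}

It remains to show that a M\"obius invariant rule $\cR$ of order $r>1$ on
$\Lambda$-samples has $r \le \rho(n)$. The idea is to exhibit polygons that
are M\"obius equivalent to samples of several curves with incompatible
curvature circles.

We use the nodes $\theta_i$ and the polynomial $\omega$ of
Section~\ref{sec:regular}. For real numbers $y_i$ and $A \to 0^+$, let
$\gamma^A$ be the plane polygon with vertices $(\theta_i,Ay_i)$. Let $P>M$ be
so large that the gaps between the numbers $z_i=1/(P-\theta_i)$ have ratios
less than $\Lambda$. This is where we use $\Lambda>1$. Let $E_l(P)$ be the
span of the real quadratics and of $(P-x)^{-1},\dots,(P-x)^{-l}$.

\begin{lem}
  \label{lem:test}
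  Let $l \le n-3$ and $3(l+1) \ge n-2$, let $f \in E_l(P)$ satisfy
  $f(\theta_i)=y_i$, and put $h=A^{1/(l+1)}$. For small $A$ we have
  $\cR(\gamma^A)=\cC(\xi_A,Q_A)$, where $Q_A \to 0$ and all limit points of
  $\xi_A$ lie in $[-M,M]$. Moreover,
  \[
    (Q_A-AJ_{\xi_A}f)^{(k)}(P)=O(h^{r+1-k})+o(A)+O(|Q_A|^3)
    \qquad (k=0,1,2).
  \]
\end{lem}
\begin{proof}
  The function $\hat f(z)=z^2f(P-1/z)$ is a polynomial of degree at most
  $l+2 \le M$, and
  \[
    \iota_P(\gamma^A_i)=\big(z_i+O(A^2),\ A\hat f(z_i)+O(A^3)\big).
  \]
  These points lie on the graph of a polynomial $b_A=A\hat f+O(A^3)$ of
  degree at most $M$. The coefficient of $t^k$ in $hb_A(t/h)$ is
  $O(h^{1-k}A)$ for $k \le l+2$ and $O(h^{1-k}A^3)$ otherwise. By the
  assumptions on $l$, all coefficients are bounded. So the curves
  $(t,hb_A(t/h))$ form a bounded family, and $h\,\iota_P(\gamma^A)$ is a
  $\Lambda$-sample of width comparable to $h$.

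  By invariance, $\iota_P\cR(\gamma^A)=\cC(\zeta,\tilde Q)$, where for some
  $\zeta^*$ between the first and the last abscissa
  \[
    \zeta-\zeta^*=O(h^{r-1}), \qquad
    \tilde Q^{(k)}(\zeta)-b_A^{(k)}(\zeta^*)=O(h^{r-1+k})
    \quad (k=0,1,2).
  \]
  In particular $\tilde Q \to 0$, which gives the first assertions.
  Replacing $b_A^{(k)}(\zeta^*)$ by $A\hat f^{(k)}(\zeta)$ costs $o(A)$. By
  Lemma~\ref{lem:inversion}, $\zeta=1/(P-\xi_A)+o(1)$ and
  $\tilde Q=\hat Q_A+O(|Q_A|^3)$. Also $\widehat{J_\xi f}$ is the quadratic
  Taylor polynomial of $\hat f$ at $1/(P-\xi)$. Hence
  $\Delta=Q_A-AJ_{\xi_A}f$ satisfies
  \[
    \hat\Delta^{(k)}(\zeta)=O(h^{r-1+k})+o(A)+O(|Q_A|^3).
  \]
  The coefficients of $\hat\Delta$ are $\Delta(P)$, $-\Delta'(P)$ and
  $\Delta''/2$, and the claim follows.
\end{proof}

\begin{lem}
  \label{lem:half}
  If $n=2m+1 \ge 7$, then $r \le m+1$.
\end{lem}
\begin{proof}
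  Assume $r>m+1$. Decompose
  \[
    g(x)=\frac{\omega(x)}{(P-x)^{m-1}}=b(x)-f(x)
  \]
  into a polynomial $b$ of degree $m+2$ and a polar part
  $f \in E_{m-1}(P)$. Put $y_i=f(\theta_i)=b(\theta_i)$. In
  Lemma~\ref{lem:test} with $l=m-1$ we have $h^{r-1}=o(A)$. As
  $Q_A \to 0$, it follows first that $Q_A=O(A)$ and then that
  \[
    Q_A=AJ_{\xi_A}f+o(A).
  \]

  Now let $h=A^{1/(m+1)}$. The curves $(t,hAb(t/h))$ form a bounded family,
  and $h\gamma^A$ is a regular sample of them. Since $h^r=o(A)$, there is
  $\xi^*=\xi_A+o(1)$ with
  \[
    Q_A'(\xi_A)=Ab'(\xi^*)+o(A), \qquad Q_A''=Ab''(\xi^*)+o(A).
  \]
  So any limit point $\xi$ of $\xi_A$ satisfies $g'(\xi)=g''(\xi)=0$.

  However, the numerator of $g'$ has degree $n$. It has a zero in each of
  the $n-1$ gaps between the nodes. It has another one in $(P,\infty)$,
  since $|g| \to \infty$ at both ends of that interval. Thus all its zeros
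  are simple, a contradiction.
\end{proof}

\begin{lem}
  \label{lem:small}
  If $n \ge 5$, then $r \le n-3$.
\end{lem}
\begin{proof}
  Assume $r>n-3$ and take $y_i=\theta_i^3$. For every large $P$ these
  values are interpolated by
  \[
    g_P(x)=x^3-\frac{\omega(x)}{(x-P)^{n-3}} \in E_{n-3}(P).
  \]
  In Lemma~\ref{lem:test} with $l=n-3$ we have $h^{r+1}=o(A)$, so
  \[
    Q_A(P)=A\,(J_{\xi_A}g_P)(P)+o(A)+O(|Q_A|^3).
  \]
  Three different values of $P$ show that $Q_A=O(A)$. Along a subsequence,
  $Q_A/A \to Q$ and $\xi_A \to \xi$. Then $(J_\xi g_P)(P)=Q(P)$ for all
  large $P$. By~\eqref{eq:jet}, the left side is a rational function of $P$
  with a pole at $\xi$, because $n-3 \ge 2$ and $\omega$ has no multiple
  zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irregular}]
  The order $\rho(n)$ is attained by Proposition~\ref{prop:order}. It
  cannot be exceeded for $n=5,6$ by Lemma~\ref{lem:small}, nor for odd
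  $n \ge 7$ by Lemma~\ref{lem:half}. Ignoring the last vertex turns an
  $n$-point rule into an $(n+1)$-point rule of the same order. This covers
  $n=4$ and even $n \ge 8$, where $\rho(n)=\rho(n+1)$.
\end{proof}

\begin{rem}
  All test curves in this section and in Theorem~\ref{thm:regular}(iii) are
  plane graphs of polynomials of degree at most $n$ with bounded
  coefficients. So the optimal orders stay the same if only such families
  are considered.
\end{rem}

\end{document}
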